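\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CL}{\mathbb L}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}
\title{A short solution of the Yamabe problem\\ on cylindrical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Akutagawa and Botvinnik on the existence of Yamabe metrics on manifolds with cylindrical ends, on their conical and cusp singularities, and on the supremum case. The Yamabe functional is minimized below an obstacle, and a single differential inequality shows that a high obstacle is never touched. This yields existence, boundedness and the optimal decay together. The supremum case follows from a sharp upper bound for the Yamabe constant of $Z\times\R$ in terms of that of $Z$, which is proved with one test function. No positive mass theorem for singular spaces is needed.
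{\sc Key words:} \emph{cylindrical ends, Yamabe constant, Yamabe problem, obstacle, conical and cusp singularities.}
\end{abstract}

\section{Introduction}\label{int}
The purpose of this paper is to simplify the solution, due to Akutagawa and Botvinnik \cite{AB}, of the Yamabe problem on cylindrical manifolds. We begin with the setting.

\head{\ref{int}.1. Yamabe constants.}
Let $(N,g)$ be a Riemannian manifold of dimension $n\ge3$. Put $p=\frac{2n}{n-2}$, $\alpha_n=\frac{4(n-1)}{n-2}$ and $\CL_g=-\alpha_n\Delta_g+R_g$. We write
$$
E_g(u,w)=\int_N\big(\alpha_n\langle du,dw\rangle+R_guw\big)\,d\sigma_g,\qquad
Q_g(u)=\frac{E_g(u)}{\|u\|_p^2},
$$
where $E_g(u)=E_g(u,u)$. The \emph{Yamabe constant} $Y(N,g)$ is the infimum of $Q_g$ on $C_c^\infty(N)\setminus\{0\}$. It depends only on the conformal class of $g$, and we omit $g$ when it is understood. For the round sphere, $Y(S^n)=n(n-1)\omega_n^{2/n}$, where $\omega_n$ is the volume of the unit sphere.

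\head{\ref{int}.2. Cylindrical manifolds.}
A connected Riemannian $n$-manifold $(X,\bar g)$ is \emph{cylindrical} if the complement of a relatively compact open set is a finite disjoint union of ends $(Z_j\times[1,\infty),h_j+dt^2)$, with each $Z_j$ closed and connected. By density, $Y(X)$ is also the infimum of $Q_{\bar g}$ on the smooth positive functions in the Sobolev space $L^{1,2}_{\bar g}(X)$. Thus it is the cylindrical Yamabe constant of \cite{AB}. The Yamabe problem asks whether this infimum is attained.

Let $\lambda_j$ be the first eigenvalue of ${\cal L}_{h_j}=-\alpha_n\Delta_{h_j}+R_{h_j}$ on $Z_j$, and let $\varphi_j>0$ be a corresponding eigenfunction. Set
$$
\lambda=\min_j\lambda_j,\qquad Y_\infty=\min_jY(Z_j\times\R,\,h_j+dt^2).
$$
The notation $f_1\asymp f_2$ means that $f_1/f_2$ lies between two positive constants.

\head{\ref{int}.3. Solution of the Yamabe problem.}
The main theorem combines Theorems A and B of \cite{AB}.

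\begin{Main}\label{A}
Let $(X,\bar g)$ be a cylindrical manifold. Assume that either
\begin{enumerate}
\item[{\bf(a)}] $\lambda>0$ and $Y(X)<Y_\infty$, or
\item[{\bf(b)}] $\lambda=0$ and $Y(X)<0$.
\end{enumerate}
Then there is a smooth function $u>0$ with $\|u\|_p=1$ and $\CL_{\bar g}u=Y(X)u^{p-1}$ such that, on the $j$-th end,
\begin{equation}\label{decay}
u\asymp e^{-t\sqrt{\lambda_j/\alpha_n}}\quad\text{if }\lambda_j>0,\qquad
u\asymp t^{-\frac{n-2}2}\quad\text{if }\lambda_j=0 .
\end{equation}
Except when $n=3$ and $\lambda=0$, we have $u\in L^{1,2}_{\bar g}(X)$ and $Q_{\bar g}(u)=Y(X)$.
\end{Main}

In every case the metric $u^{4/(n-2)}\bar g$ has volume $1$ and scalar curvature $Y(X)$, so the Einstein--Hilbert functional takes the value $Y(X)$ on it. By (\ref{decay}), each of its ends is almost conical or almost cusp in the sense of \cite{AB}. The exception in the last sentence does not appear in \cite{AB}, but it is necessary: $t^{-1/2}$ is not square integrable, and in that case no positive minimizer lies in $L^{1,2}_{\bar g}(X)$ (see \S\ref{s3}.3).

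For a \emph{canonical cylindrical manifold} $(Z\times\R,h+dt^2)$, with $Z$ closed and connected, we have $Y=Y_\infty$. Its treatment is \cite[Theorem C]{AB}:

\begin{Main}\label{B}
If $\lambda>0$ and $Y(Z\times\R)<Y(S^n)$, then $Y(Z\times\R)$ is attained by a smooth positive $u\in L^{1,2}(Z\times\R)$ with $\|u\|_p=1$ and $u\asymp e^{-|t|\sqrt{\lambda/\alpha_n}}$.
\end{Main}

\head{\ref{int}.4. The supremum case.}
The following comparison appears to be new. For a closed surface we set $Y(Z,h)=\int_ZR_h\,d\sigma_h=4\pi\chi(Z)$.

\begin{Main}\label{C}
Let $(Z,h)$ be closed and connected, of dimension $n-1\ge2$, with $Y(Z,h)>0$. Then
$$
\frac{Y(Z\times\R,\,h+dt^2)}{Y(S^n)}\le\left(\frac{Y(Z,h)}{Y(S^{n-1})}\right)^{\frac{n-1}n}.
$$
If equality holds, then $R_h$ is constant.
\end{Main}

The right side depends only on the conformal class of $h$, while the left side does not. Theorem \ref{C} reduces Theorems D and F of \cite{AB} to the closed case. We state them together.

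\begin{Main}\label{D}
Let $(X,\bar g)$ be a cylindrical manifold, canonical or not, with $Y(X)=Y(S^n)$. Then each $(Z_j,h_j)$ is a round sphere, and $X$ is conformally equivalent to $S^n$ with one point removed for each end.
\end{Main}

\head{\ref{int}.5. Earlier work and the present method.}
In \cite{AB}, existence and decay are proved by exhaustion, blow-up analysis, Moser iteration and barriers. Gro\ss e \cite{Gr} obtained existence under bounded geometry and a positivity assumption, using weighted subcritical problems. Akutagawa, Carron and Mazzeo \cite{ACM1,ACM2} treated large classes of singular spaces of finite volume. Their results cover case (a), including the rate in (\ref{decay}). The shortest proof I know is that of \cite{ACM2}. It finds a minimizer with the Brezis--Lieb lemma, shows by one iteration that it lies in every $L^q$, and shows by a second iteration that it is bounded. It requires a Sobolev inequality, which fails in case (b).

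From \cite{ACM1} we take the use of a conformal metric of finite volume, and the localization in Lemma \ref{sob}. We then minimize under the constraint $0\le v\le M$, where compactness is just dominated convergence. One estimate (Lemma \ref{key}) shows that the constraint is inactive for large $M$. There is no iteration, blow-up, subcritical approximation or concentration analysis, and cones and cusps are handled together. The estimate is a critical-exponent form of the truncation method of Stampacchia \cite{St} and Ladyzhenskaya--Ural'tseva \cite{LU}.

For Theorem \ref{D}, the only proof I know is the original one, which is also the one cited in the recent paper \cite{ALLSW}. It separates the locally conformally flat case, the case $n\ge6$ and the case $n\le5$. The last case needs a positive mass theorem with conical singularities \cite[Theorem E]{AB}. Theorem \ref{C} replaces all three steps. When $h$ is itself a Yamabe metric, its inequality follows from test functions of $t$ alone \cite[Section 2]{AB}, and Petean \cite{Pe} showed that equality holds when $h$ is Einstein. Our test function is a power of a sum $\rho(x)+\tau(t)$. This form, with a quadratic second summand, was used by Bakry, Gentil and Ledoux \cite{BGL} and by Case \cite{Ca} for Gagliardo--Nirenberg inequalities. The new ingredient is the choice of $\tau$.

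We use no result of \cite{AB}. We do not reprove its Theorem E, which is no longer needed here, or its gluing and surgery theorems.

\head{\ref{int}.6. The plan of the paper.}
Section \ref{s2} lists the classical facts we use and introduces the background metric. Theorem \ref{A} is proved in Section \ref{s3}. Section \ref{s4} treats canonical cylindrical manifolds and proves Theorems \ref{B}, \ref{C} and \ref{D}.

\section{Cylindrical manifolds}\label{s2}
\head{\ref{s2}.1. Classical facts.}
Besides basic Sobolev space theory and interior linear elliptic theory, we use the following two results; see \cite{LP} for an exposition. The first is a consequence of the sharp Euclidean Sobolev inequality.

\begin{Fact}[\cite{Au}]\label{aubin}
Every Riemannian $n$-manifold $(N,g)$, $n\ge3$, satisfies $Y(N)\le Y(S^n)$. If $A<Y(S^n)$, then every point has a neighborhood $U$ with $Y(U,g)\ge A$.
\end{Fact}

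The second is needed only for Theorems \ref{C} and \ref{D}. It is also used in \cite{AB}.

\begin{Fact}[\cite{Au,Sc,SY,Ob}]\label{closed}
On a closed connected manifold of dimension $m\ge3$, every Yamabe constant is attained by a smooth conformal metric, and every such minimizing metric has constant scalar curvature. The constant equals $Y(S^m)$ only for the conformal sphere. A metric of constant scalar curvature in the conformal class of the round sphere is round.
\end{Fact}

Translating test functions into the ends of a cylindrical manifold gives
\begin{equation}\label{chain}
Y(X)\le Y_\infty\le Y(S^n).
\end{equation}
Recall also that if $g=\psi^{p-2}\bar g$, then $\CL_gf=\psi^{1-p}\CL_{\bar g}(\psi f)$. For compactly supported $f$ we have $E_g(f)=E_{\bar g}(\psi f)$ and $\|f\|_{L^p_g}=\|\psi f\|_{L^p_{\bar g}}$.

\head{\ref{s2}.2. A background metric of finite volume.}
Call a connected manifold $(N,g)$ \emph{admissible} if its volume is finite, $R_g$ is bounded, and there are compactly supported Lipschitz functions $0\le\eta_i\le1$, eventually equal to $1$ on each compact set, with $\int|d\eta_i|^2\to0$. Closed connected manifolds are admissible.

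On an admissible manifold put $H=L^{1,2}_g(N)$. Truncating, multiplying by $\eta_i$ and mollifying, we see that $C_c^\infty(N)$ is dense in $H$ and in $H\cap L^p$. In particular, $Y(N)$ is the infimum of $Q_g$ on the nonzero elements of $H\cap L^p$.

Now let $(X,\bar g)$ be cylindrical with $\lambda\ge0$. Write $\lambda_j=(n-1)(n-2)\mu_j^2$ with $\mu_j\ge0$. Choose a smooth positive function $\psi$ on $X$ such that, on the $j$-th end,
$$
\psi=\varphi_j(x)\,s_j(t)^{-\frac{n-2}2},\qquad
s_j(t)=\begin{cases}\mu_j^{-1}\sinh\mu_jt&\text{if }\mu_j>0,\\ t&\text{if }\mu_j=0.\end{cases}
$$
Since $\frac{n-2}2\mu_j=\sqrt{\lambda_j/\alpha_n}$, assertion (\ref{decay}) says precisely that $u\asymp\psi$. We set $g=\psi^{p-2}\bar g$ and $H=L^{1,2}_g(X)$.

\begin{Lemma}\label{model}
\begin{enumerate}
\item[{\bf(i)}] $(X,g)$ is admissible, and $R_g=-n(n-1)\varphi_j^{2-p}$ on the $j$-th end.
\item[{\bf(ii)}] If $u\in L^{1,2}_{\bar g}(X)$, then $u/\psi\in H$.
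\item[{\bf(iii)}] If $v\in H$ is bounded and $\psi\in L^2_{\bar g}(X)$, then $\psi v\in L^{1,2}_{\bar g}(X)$ and $E_{\bar g}(\psi v)=E_g(v)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
From $s_j''=\mu_j^2s_j$ and $(s_j')^2=1+\mu_j^2s_j^2$ we get $\CL_{\bar g}\psi=-n(n-1)\varphi_js_j^{-(n+2)/2}$. This gives the formula for $R_g$. The volume is finite because $s_j^{-n}$ is integrable on $[1,\infty)$. Let $\eta_i$ fall linearly from $1$ to $0$ on $i\le t\le i+1$ in each end. Since $\psi\to0$ at infinity,
$$
\int|d\eta_i|_g^2\,d\sigma_g=\int_{\{i\le t\le i+1\}}\psi^2\,d\sigma_{\bar g}\to0 .
$$
This proves (i).

For compactly supported $f$ we have $E_g(f)=E_{\bar g}(\psi f)$. As $R_g$, $R_{\bar g}$ and $\psi$ are bounded, it follows that
$$
\|\psi f\|_{L^{1,2}_{\bar g}}\asymp\|f\|_H+\|\psi f\|_{L^2_{\bar g}}
$$
uniformly in $f$. For (ii), approximate $u$ by compactly supported functions. For (iii), note that $\eta_iv\to v$ in $H$ and $\psi\eta_iv\to\psi v$ in $L^2_{\bar g}$, so that $\psi\eta_iv$ converges in $L^{1,2}_{\bar g}$.
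\end{proof}

\head{\ref{s2}.3. The Sobolev inequality.}
For constants $A,B>0$ and an admissible manifold, consider the condition
\begin{equation}\label{S}
|R_g|\le B,\qquad A\|w\|_p^2\le\int\big(\alpha_n|dw|^2+Bw^2\big)\,d\sigma_g\quad\text{for all }w\in H .
\end{equation}

\begin{Lemma}[cf.\ {\cite[Proposition 1.4]{ACM1}}]\label{sob}
\begin{enumerate}
\item[{\bf(i)}] If $0<A<Y_\infty$, then $(X,g)$ satisfies {\rm(\ref{S})} for some $B$.
\item[{\bf(ii)}] If $0<A<Y(S^n)$, then the closed products $N_\ell=Z\times(\R/\ell\Z)$, $\ell=1,2,\dots$, satisfy {\rm(\ref{S})} with $B$ independent of $\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By Fact \ref{aubin} and (\ref{chain}), the open ends together with finitely many small balls form a cover of $X$ by sets $U_i$ with $Y(U_i)\ge A$. Choose smooth functions $\chi_i$ supported in $U_i$, with $\sum\chi_i^2=1$ and each $d\chi_i$ compactly supported. For $w\in C_c^\infty(X)$, the triangle inequality in $L^{p/2}$ gives
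$$
A\|w\|_p^2\le A\sum_i\|\chi_iw\|_p^2\le\sum_iE_g(\chi_iw)=E_g(w)+\alpha_n\int\sum_i|d\chi_i|^2w^2 .
$$
By density and Fatou's lemma, (\ref{S}) follows.

(ii) Choose small balls $U_i$ and functions $\chi_i$ on $N_1$ as above, and lift them sheet by sheet to the covering $N_\ell$. The bound on $\sum|d\chi_i|^2$ is unchanged.
\end{proof}

\section{The Yamabe problem for cylindrical manifolds}\label{s3}
\head{\ref{s3}.1. Minimizing below an obstacle.}
The core of the paper is the following statement.

\begin{Proposition}\label{exist}
Let $(N,g)$ be admissible, and let $Y(N)<\Lambda$. Assume that either
\begin{enumerate}
\item[{\bf(i)}] $\Lambda<0$, or
\item[{\bf(ii)}] {\rm(\ref{S})} holds and $0<\Lambda<A$.
\end{enumerate}
Then there is a smooth, positive, bounded $v\in H$ with
$$
\|v\|_p=1,\qquad E_g(v)=Y(N),\qquad \CL_gv=Y(N)v^{p-1}.
$$
In case {\rm(ii)}, $v$ has an upper bound depending only on $n,\Lambda,A,B$.
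\end{Proposition}

We first prove the estimate on which it rests.

\begin{Lemma}\label{key}
Let $(N,g)$ be admissible and satisfy {\rm(\ref{S})}, and let $\Lambda>0$. Suppose that $v\in H$, $v\ge0$, $\|v\|_p\le1$, and that the truncations $w_k=(v-k)_+$ satisfy
\begin{equation}\label{sub}
E_g(v,w_k)\le\Lambda\int v^{p-1}w_k\qquad\text{for all real }k>0.
\end{equation}
Then $v$ is bounded. If $\Lambda<A$, the bound depends only on $n,\Lambda,A,B$.
\end{Lemma}

\begin{proof}
Fix $\Lambda'>\Lambda$, taking $\Lambda'=\frac12(\Lambda+A)$ if $\Lambda<A$. Since $p>2$, there is a constant $C$ such that
$$
\Lambda(1+x)^{p-1}+2B(1+x)\le\Lambda'x^{p-1}+C\qquad\text{for all }x\ge0 .
$$
Let $k\ge1$. We use (\ref{S}), (\ref{sub}), $w_k\le v$, and the last inequality with $x=w_k/k$, to get
$$
A\|w_k\|_p^2\le\int\big(\Lambda v^{p-1}+2Bv\big)w_k\le\Lambda'\|w_k\|_p^p+Ck^{p-1}f(k),\qquad f(k):=\int w_k .
$$
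If $\Lambda<A$, then $\Lambda'\|w_k\|_p^p$ can be absorbed on the left for all $k\ge k_0=1$, because $\|w_k\|_p\le1$. In general it can be absorbed for $k$ beyond some $k_0$, because $\|w_k\|_p\to0$. Hence, with a new constant $C$,
\begin{equation}\label{trunc}
\|w_k\|_p^2\le Ck^{p-1}f(k)\qquad(k\ge k_0).
\end{equation}

The function $f$ is convex and nonincreasing, and $-f'(k)=\Vol\{v>k\}$ for almost every $k$. H\"older's inequality gives $f\le\|w_k\|_p(-f')^{(p-1)/p}$. Combining this with (\ref{trunc}), we find that, where $f>0$,
$$
f\le Ck^{p-1}(-f')^{\frac{2(p-1)}p},\qquad\text{that is,}\qquad
-(f^\gamma)'\ge c\,k^{-p/2},\quad\gamma=\frac{p-2}{2(p-1)} .
$$
Here and below, $c>0$ depends only on $p$ and $C$.

Suppose that $f(2K)>0$ for some $K>k_0$. For $k_0\le k\le K$, integration over $[k,2k]$ gives $f(k)^\gamma\ge ck^{1-p/2}$, or equivalently $f(k)\ge ck^{1-p}$. Therefore
$$
1\ge\int v^p=p(p-1)\int_0^\infty k^{p-2}f(k)\,dk\ge c\log\frac K{k_0}.
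$$
So $K\le k_0e^{1/c}$, and consequently $v\le2k_0e^{1/c}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Set
$$
{\cal K}_M=\{v\in H:\ 0\le v\le M,\ \|v\|_p=1\},\qquad Y_M=\inf_{{\cal K}_M}E_g .
$$
As $M\to\infty$, the numbers $Y_M$ decrease to $Y(N)$. Let $M$ be so large that $Y_M<\Lambda$.

A minimizing sequence in ${\cal K}_M$ is bounded in $H$. A subsequence converges weakly in $H$ and, by Rellich's theorem on compact sets, almost everywhere. The volume is finite, so $\int v^p$ and $\int R_gv^2$ pass to the limit by dominated convergence. Thus $Y_M$ is attained by some $v=v_M\in{\cal K}_M$.

We claim that $v$ satisfies (\ref{sub}). This is trivial for $k\ge M$. For $0<k<M$, put $\theta=1-k/M$. Since $v\le M$, we have $w_k\le\theta v$, and for $0\le\varepsilon\le1$,
$$
(1-\varepsilon\theta)\,v\le v-\varepsilon w_k\le(1-\varepsilon\theta)\,M .
$$
Hence $(v-\varepsilon w_k)/\|v-\varepsilon w_k\|_p$ lies in ${\cal K}_M$, and so $E_g(v-\varepsilon w_k)\ge Y_M\|v-\varepsilon w_k\|_p^2$. Differentiating at $\varepsilon=0$ gives $E_g(v,w_k)\le Y_M\int v^{p-1}w_k$, which proves the claim.

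It follows that $v_M\le M_1$, with $M_1$ independent of $M$. In case (ii), this is Lemma \ref{key}. In case (i), (\ref{sub}) implies
$$
\int\big(|\Lambda|v^{p-2}-\sup|R_g|\big)\,vw_k\le0,
$$
so that $v\le k$ as soon as $|\Lambda|k^{p-2}>\sup|R_g|$.

Now fix a large $M\ge M_1$. For every $M'\ge M$ we have $v_{M'}\in{\cal K}_M$, and hence $Y_{M'}=Y_M$. Therefore $Y_M=Y(N)$, and $v_M$ minimizes $Q_g$ on all of $H\cap L^p$. It is thus a bounded weak solution of $\CL_gv=Y(N)v^{p-1}$. By linear elliptic regularity and the strong maximum principle, it is positive and smooth.
\end{proof}

\head{\ref{s3}.2. Solution of the Yamabe problem.}
We return to $(X,\bar g)$ with $\lambda\ge0$ and to the metric $g=\psi^{p-2}\bar g$. The lower bound in (\ref{decay}) holds for every positive solution.

\begin{Lemma}\label{lower}
If $v>0$ is smooth on $X$ and $\CL_gv=Yv^{p-1}$ for a constant $Y$, then $\inf_Xv>0$.
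\end{Lemma}

\begin{proof}
By Lemma \ref{model}(i), we can choose $c>0$ so small that $|Y|c^{p-2}\le-R_g$ on the ends and $v>c$ outside the ends. Then $-\alpha_n\Delta_gv=(Yv^{p-2}-R_g)v\ge0$ on $\{v<c\}$. Put $z=(c-v)_+$ and test this inequality with $\eta_i^2z$. The Cauchy--Schwarz inequality gives
$$
\int\eta_i^2|dz|^2\le4\int z^2|d\eta_i|^2\le4c^2\int|d\eta_i|^2\to0 .
$$
So $z$ is constant. It vanishes outside the ends, and hence $v\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $Y(X)<0$, choose $Y(X)<\Lambda<0$. Otherwise we are in case (a); choose $Y(X)<\Lambda<A<Y_\infty$ and use Lemma \ref{sob}(i). In both cases Proposition \ref{exist} applies to $(X,g)$ and gives a bounded minimizer $v$. By Lemma \ref{lower}, $v\asymp1$.

Thus $u=\psi v$ satisfies the equation, the normalization and (\ref{decay}). Unless $n=3$ and $\lambda=0$, we have $\psi\in L^2_{\bar g}(X)$. Lemma \ref{model}(iii) then gives $u\in L^{1,2}_{\bar g}(X)$ and $E_{\bar g}(u)=E_g(v)=Y(X)$.
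\end{proof}

\head{\ref{s3}.3. Cusps in dimension three.}
Let $n=3$ and $\lambda=0$. A smooth positive minimizer $u\in L^{1,2}_{\bar g}(X)$, normalized by $\|u\|_p=1$, would solve the Yamabe equation. Lemma \ref{lower} would then give $u\ge ct^{-1/2}$ on some end, contradicting $u\in L^2_{\bar g}(X)$. So no such minimizer exists.

This situation does occur under hypothesis (b). A complete noncompact hyperbolic $3$-manifold of finite volume is conformal to a cylindrical manifold with flat $Z_j$, so $\lambda=0$. Its Yamabe constant is negative, as one sees by cutting off the constant function in the hyperbolic metric.

\section{Canonical cylindrical manifolds}\label{s4}
In this section $(Z,h)$ is closed and connected, of dimension $m=n-1$.

\head{\ref{s4}.1. Existence of a minimizer.}
We apply Proposition \ref{exist} to the closed quotients $N_\ell$ of $Z\times\R$. Then, as in \cite{AB}, we use translations to keep the maxima in place.

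\begin{proof}[Proof of Theorem \ref{B}]
Write $Y=Y(Z\times\R)$ and $Y_\ell=Y(N_\ell)$. A compactly supported test function on $Z\times\R$ descends to $N_\ell$ for large $\ell$, so $\limsup Y_\ell\le Y$. Choose $\max\{Y,0\}<\Lambda<A<Y(S^n)$, and take $B$ from Lemma \ref{sob}(ii).

On $N_\ell$, integration over the slices gives $E(f)\ge\lambda\|f\|_2^2$. Hence
\begin{equation}\label{coer}
A\|f\|_p^2\le\int\big(\alpha_n|df|^2+Bf^2\big)\le\Big(1+\frac{2B}\lambda\Big)E(f).
\end{equation}
In particular the $Y_\ell$ have a positive lower bound, and $Y>0$.

For large $\ell$, Proposition \ref{exist} gives uniformly bounded minimizers $u_\ell>0$ on $N_\ell$ with $\|u_\ell\|_p=1$. Their $L^{1,2}$ norms are uniformly bounded by (\ref{coer}). Moreover,
$$
\lambda\int u_\ell^2\le E(u_\ell)=Y_\ell\int u_\ell^p\le\Lambda(\max u_\ell)^{p-2}\int u_\ell^2 ,
$$
so $\max u_\ell$ is bounded away from zero. Translate the maximum to $Z\times\{0\}$ and lift $u_\ell$ to $Z\times\R$. By interior estimates, a subsequence converges in $C^2_{\rm loc}$ to a nonzero solution $u\ge0$ of $\CL_{\bar g}u=Y_*u^{p-1}$, where $0<Y_*\le Y$. This solution is positive and smooth.

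Fatou's lemma on $Z\times(-\ell/2,\ell/2)$ gives $u\in L^{1,2}_{\bar g}$ and $\|u\|_p\le1$. By density we may test the equation with $u$, and we obtain
$$
Y\|u\|_p^2\le E_{\bar g}(u)=Y_*\|u\|_p^p .
$$
This forces $Y_*=Y$ and $\|u\|_p=1$, so $u$ is a minimizer.

Finally, $v=u/\psi$ lies in $H$ by Lemma \ref{model}(ii), and $\CL_gv=Yv^{p-1}$. Since $Y_\infty=Y>0$, Lemma \ref{sob}(i) gives (\ref{S}) for $g$, with $Y/2$ in place of $A$. By density the equation can be tested with any element of $H$, so (\ref{sub}) holds with $Y$ in place of $\Lambda$. Lemmas \ref{key} and \ref{lower} now give $v\asymp1$.
\end{proof}

\head{\ref{s4}.2. Comparison with the slice.}
We need two elementary integrals:
\begin{equation}\label{J}
J:=\int_\R\frac{ds}{\cosh^{m+1}s}=\frac{\omega_n}{\omega_m},\qquad
\int_\R\frac{\cosh^2s+\sinh^2s}{\cosh^{m+1}s}\,ds=\frac{m+1}{m-1}\,J .
\end{equation}
The first is the volume of $S^n$ in the coordinates $\cosh^{-2}s\,(g_{S^m}+ds^2)$. The second follows from the integration by parts $m\int\sinh^2s\cosh^{-m-1}s\,ds=\int\cosh^{1-m}s\,ds$.

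\begin{proof}[Proof of Theorem \ref{C}]
Define $V>0$ by $Y(Z,h)=m(m-1)V^{2/m}$. We shall construct a positive function $u$ on $Z\times\R$, decaying exponentially together with $du$, such that
\begin{equation}\label{goal}
\int u^p=VJ,\qquad E(u)\le n(n-1)VJ .
\end{equation}
Cutting off $u$ then gives
$$
Y(Z\times\R)\le Q(u)\le n(n-1)(VJ)^{2/n}=Y(S^n)\,(V/\omega_m)^{2/n},
$$
which is the asserted inequality.

\smallskip\noindent
\emph{The case $m=2$.} Rescaling $h$ does not change $Y(Z\times\R)$. So we may assume that $\Vol_h(Z)=V$, while $\int_ZR_h=2V$. For $u=(\cosh t)^{-1/2}$, (\ref{J}) gives (\ref{goal}) with equality. If equality holds in the theorem, then $u$ is a minimizer, and its Euler--Lagrange equation shows that $R_h$ is constant.

\smallskip\noindent
\emph{The case $m\ge3$.} By Fact \ref{closed}, there is a smooth $\rho>0$ on $Z$ such that $\rho^{-2}h$ is a minimizing metric of volume $V$. For $\tau\ge0$, put $h_\tau=(\rho+\tau)^{-2}h$. Define $W(\tau)$ and $D(\tau)$ by
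\begin{align*}
\Vol(h_\tau)&=\int_Z(\rho+\tau)^{-m}=VW^{-m},\\
\int_ZR_{h_\tau}d\sigma_{h_\tau}&=\int_Z\Big[(m-1)(m-2)\frac{|d\rho|^2}{(\rho+\tau)^m}+\frac{R_h}{(\rho+\tau)^{m-2}}\Big]\\
&=m(m-1)VW^{2-m}+D .
\end{align*}
Integrals without a specified measure are taken with respect to $h$. We have $m(m-1)VW^{2-m}=Y(Z,h)\Vol(h_\tau)^{(m-2)/m}$, so $D$ is the deficit of $h_\tau$ in the inequality defining $Y(Z,h)$. Thus
$$
D\ge0,\qquad D(0)=0,\qquad W(0)=1 .
$$
Differentiating the two definitions in $\tau$, we get
\begin{align}
\int_Z(\rho+\tau)^{-m-1}&=VW^{-m-1}W',\label{d1}\\
\int_Z\Big[m(m-1)\frac{|d\rho|^2}{(\rho+\tau)^{m+1}}+\frac{R_h}{(\rho+\tau)^{m-1}}\Big]&=m(m-1)VW^{1-m}W'-\frac{D'}{m-2}.\label{d2}
\end{align}
By (\ref{d1}), $W'$ is positive and has a positive limit as $\tau\to\infty$. So $W'\asymp1$ on $[0,\infty)$.

Define smooth functions $\tau(s)$ and $t(s)$ of $s\in\R$ by
$$
W(\tau)=\cosh s,\qquad\frac{dt}{ds}=\frac1{W'(\tau)},\qquad t(0)=0 .
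$$
Then $s\mapsto t$ is an odd diffeomorphism of $\R$ with $dt/ds\asymp1$. Regarding $\tau$ as a function of $t$, we have
$$
W'(\tau)\,dt=ds,\qquad\frac{d\tau}{dt}=\sinh s .
$$
The test function is
$$
u(x,t)=\big(\rho(x)+\tau(t)\big)^{-\frac{m-1}2}.
$$
Since $\rho+\tau\asymp\cosh s$, both $u$ and $du$ decay exponentially. Note that $u^p=(\rho+\tau)^{-m-1}$ and
$$
\alpha_n|du|^2+R_hu^2=m(m-1)\frac{|d\rho|^2+\sinh^2s}{(\rho+\tau)^{m+1}}+\frac{R_h}{(\rho+\tau)^{m-1}} .
$$
Integrate first over $Z$, using (\ref{d1}) and (\ref{d2}), and then over $\R$, using (\ref{J}). This gives $\int u^p=VJ$ and
\begin{align*}
E(u)&=m(m-1)V\int_\R\frac{\cosh^2s+\sinh^2s}{\cosh^{m+1}s}\,ds-\frac1{m-2}\int_\R D'(\tau)\,dt\\
&=n(n-1)VJ-\frac1{m-2}\int_\R D'(\tau)\,dt .
\end{align*}
The function $D(\tau(s))$ is even, bounded, and $O(s^2)$ at $s=0$. We may therefore integrate by parts without boundary terms:
\begin{equation}\label{def}
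\int_\R D'(\tau)\,dt=2\int_0^\infty\frac{d}{ds}\big[D(\tau(s))\big]\frac{ds}{\sinh s}
=2\int_0^\infty D(\tau(s))\frac{\cosh s}{\sinh^2s}\,ds\ge0 .
\end{equation}
This proves (\ref{goal}).

If equality holds in the theorem, then (\ref{def}) vanishes, so $D\equiv0$. Every $h_\tau$ is then a minimizing metric and has constant scalar curvature. Since $\tau^2h_\tau\to h$ smoothly as $\tau\to\infty$, the scalar curvature of $h$ is constant too.
\end{proof}

\head{\ref{s4}.3. The supremum case.}
\begin{proof}[Proof of Theorem \ref{D}]
By (\ref{chain}), $Y(Z_j\times\R)=Y(S^n)$ for every $j$. Fix $j$.

First, $\lambda_j>0$. Otherwise, for a nonzero $f\in C_c^\infty(\R)$, the test functions $\varphi_j(x)f(t/T)$ would satisfy $Q\le CT^{-1-2/p}\to0$ as $T\to\infty$.

Next, $Y(Z_j,h_j)>0$. For $m\ge3$ we have $\alpha_m>\alpha_n$, so the energy of a Yamabe minimizer $f$ on $Z_j$ is at least $\lambda_j\int f^2>0$. For $m=2$ we have $\int R_{h_j}\ge\lambda_j\Vol(Z_j)>0$.

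Theorem \ref{C} now gives $Y(Z_j,h_j)\ge Y(S^m)$. The opposite inequality is Fact \ref{aubin}, or $\chi(Z_j)\le2$ if $m=2$. So equality holds in Theorem \ref{C}, and $R_{h_j}$ is constant. For $m\ge3$, Fact \ref{closed} shows that $(Z_j,h_j)$ is a round sphere. For $m=2$, the same follows from $\chi(Z_j)=2$ and the constancy of the curvature.

If $r_j$ is the radius of this sphere, then $e^{-2t/r_j}(h_j+dt^2)$ is the flat metric of a punctured ball. Adding one point for each end, we obtain a smooth closed conformal manifold $\hat X$. Points have zero capacity, so $Y(\hat X)=Y(X)=Y(S^n)$. By Fact \ref{closed}, $\hat X$ is conformally equivalent to $S^n$.
\end{proof}

\end{document}
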